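\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\overline{\mu}}
\newcommand{\go}{\mathcal{G}}
\newcommand{\dis}{\mathcal{D}}
\newcommand{\esc}{\mathcal{E}}
\newcommand{\pf}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }

\begin{document}

\title{\textbf{Aperiodic expanding maps of the real line: optimal rates
for exactness and infinite mixing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
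We consider uniformly expanding maps of $\R$ with bounded jumps and a
regular infinite invariant measure. The maps are either Markov or have
slope larger than $2$. No periodicity is assumed, not even at infinity.
Under a local overlap condition, we show that densities flatten and
lose memory at the rate $n^{-1/2}$. The condition is necessary for the
memory loss estimate, and the rate is optimal for every map of the
class. We deduce global-local mixing for all global observables, with a
sharp rate, and global-global mixing in the joint limit of time and
volume. This extends Lenci's theorems on translation-invariant maps and
answers his question on their finite modifications. We also remove one
hypothesis from his description of the dissipative exact components of
a Markov map.
\end{abstract}

\tableofcontents

\section{Introduction}

An expanding map of $\R$ with bounded jumps is a simple deterministic
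model of transport in an extended medium. If the medium is periodic,
the map is an extension of a circle map and can be studied by Fourier
analysis. Here the medium is allowed to change arbitrarily from one
cell to the next, within uniform bounds.

Our starting point is the paper \cite{l17} by Lenci. It classifies the
exact components of uniformly expanding Markov maps of $\R$, and uses
the classification to test the notions of infinite mixing of
\cite{l10}. These involve \emph{global observables}, that is, bounded
functions $F$ with an average $\avg(F)$ over long intervals. For
translation-invariant maps (quasi-lifts), \cite[Thm.~4.3]{l17} proves
the global-local mixing property
\begin{equation}\label{intro}
  \lim_{n\to\infty}\int (F\circ T^n)\,g\,d\mu=\avg(F)\int g\,d\mu,
  \qquad g\in L^1(\mu),
\end{equation}
for those $F$ whose averaged translates converge uniformly. It also
proves global-global mixing on the closed span of the quasiperiodic
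functions. For finite modifications of quasi-lifts, the strong form of
global-global mixing is left open, and so is (\ref{intro}), apart from
one example.

Among later results, the closest to ours are those of Dolgopyat and
N\'andori \cite{dn}. They derive both types of mixing from a local
limit theorem, for systems that are periodic or approximately periodic
at infinity. Their observables are uniformly continuous, their
global-global limit is an iterated one, and they give no rates.
Giulietti, Hammerlindl and Ravotti \cite{ghr} obtain rates of
global-local mixing for skew products, which commute with translations.
For recurrent aperiodic Lorentz gases, Canestrari and Lenci \cite{cl26}
have recently proved the K-property, which yields a version of
(\ref{intro}) for zero-mean $g$. Local limit theorems are known for
certain inhomogeneous walks, under averaging conditions on the
environment \cite{dg,lep,ls}. A separate line of work deals with
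indifferent fixed points; see \cite{bgl,cl24,cm} for global-local
mixing and \cite{ml} for memory loss.

Our main results are Theorems \ref{thm-main} and \ref{thm-mix}. They
require no periodicity, no averaging condition on the map and no limit
theorem. For the transfer operator $P$ and a compactly supported $g$ of
bounded variation, the first gives
\[
  \Var(P^ng)=O(n^{-1/2}),\qquad
  \|P^ng\|_1=O(n^{-1/2})\ \text{ if }\int g\,d\mu=0 .
\]
The second gives (\ref{intro}) for \emph{every} global observable, with
an error controlled by the averages of $F$ at the scale $\sqrt n$. It
also gives the strong form of global-global mixing. Both theorems cover
conservative and dissipative maps. They assume an invariant measure
comparable to Lebesgue measure; for finite modifications of quasi-lifts
we construct one. Independently, Theorem \ref{thm-esc} removes the
hypothesis (A6) from \cite[Thm.~2.11]{l17}.

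We use the energy method of Nash \cite{nash}, a standard tool for
Markov chains \cite{cks,st,toth}. It does not apply directly to a
deterministic map, since $P$ preserves the $L^2$ norm of every function
of the form $f\circ T$. We overcome this with a Lasota--Yorke
inequality in which the weak norm is replaced by the dissipated energy
(Lemma \ref{lem-ly}). The flux through a point then lets us pass from
time-averaged gradient bounds to bounds valid at all times. The idea
that (\ref{intro}) follows from the flatness of $P^ng$ appears in
\cite{l17,bgl,cl24}, where flatness comes from invariant cones.

Section \ref{sec-setup} contains the hypotheses and the exactness
results, Section \ref{sec-ex} the examples, and Section \ref{sec-mix}
the mixing theorem. Proofs are collected in Section \ref{sec-proofs}.
The Appendix gives two counterexamples and a standard variation
estimate.

\section{Setup and exactness}\label{sec-setup}

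We write $m$ for Lebesgue measure and $m(A|B):=m(A\cap B)/m(B)$.
Relations between sets hold up to null sets. Let $(a_j)_{j\in\Z}$ be
strictly increasing, with $a_j\to\pm\infty$ as $j\to\pm\infty$. The
intervals $I_j:=[a_j,a_{j+1}]$ are called \emph{cells}. All our maps
$T:\R\to\R$ satisfy the following, for some $\theta,\eta>0$ and
$\lambda>1$.
\begin{itemize}
\item[(H1)] $m(I_j)\le\theta$ for all $j$.
\item[(H2)] $T|_{(a_j,a_{j+1})}$ extends to a twice differentiable
  function $\tau_j$ on $I_j$, with $|\tau_j'|\ge\lambda$ and
  $|\tau_j''|\le\eta|\tau_j'|^2$.
\end{itemize}
We call $T$ \emph{Markov} if each $TI_j$ is a union of cells. A set $A$
is invariant if $T^{-1}A=A$. The map is \emph{exact} if every set that
has the form $T^{-n}A_n$ for all $n$ is null or conull. An \emph{exact
component} is a non-null invariant set on which $T$ is exact.

\subsection{The escape part}

Set $\esc:=\{x:|T^nx|\to\infty\}$ and
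$\dis_{\pm\infty}:=\{x:T^nx\to\pm\infty\}$.

\begin{theorem}\label{thm-esc}
Let $T$ be a surjective Markov map satisfying (H1)--(H2). Suppose that
$|Tx-x|\le\rho$ on $\esc$, for some $\rho$, and that $TI_j\supset I_j$
whenever $m(I_j\cap\esc)>0$. Then
$\esc=\dis_{+\infty}\sqcup\dis_{-\infty}$, and each of the two sets is
null or an exact component. In the latter case
$m([t,t+1]\setminus\dis_{\pm\infty})\to0$ as $t\to\pm\infty$; in
particular, the component has infinite measure.
\end{theorem}

\proof Section \ref{pf-esc}.\medskip

The hypotheses are (A1)--(A5) and (A7) of \cite{l17}. Theorem 2.11 of
that paper also assumes (A6), a lower bound on the length of the cells
that meet $\esc$. Neither (A5) nor (A7) can be omitted
\cite[App.~A.1]{l17}.

\subsection{Exactness with a rate}

For a function $f$ of locally bounded variation, $|df|$ denotes the
total variation measure of its distributional derivative, and
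$\Var f:=|df|(\R)$. We introduce three more hypotheses.
\begin{itemize}
\item[(H3)] There are $\theta_o,\rho>0$ with $m(I_j)\ge\theta_o$ for
  all $j$ and $|Tx-x|\le\rho$ for all $x$. Moreover, $T$ is Markov or
  $\lambda>2$.
\item[(H4)] $T$ preserves a measure $d\mu=h\,dm$, where $h$ and $1/h$
  are bounded and $\sup_x|dh|([x,x+1])<\infty$.
\item[(H5)] For every $\delta>0$ there are $N\ge1$ and $c_\delta>0$
  such that $m(T^NZ\cap T^NZ')\ge c_\delta$ for any two intervals
  $Z,Z'$ of length $\delta$ at distance at most $1/\delta$.
\end{itemize}

Let $P$ be the transfer operator relative to $\mu$, so that
$\mu((F\circ T)g)=\mu(F\,Pg)$, where $\mu(g):=\int g\,d\mu$. Let $BV$
be the space with norm $\|g\|_{BV}:=\|g\|_1+\Var g$, where
$\|g\|_1:=\mu(|g|)$. By the invariance of $\mu$, the \emph{drift}
\[
  v:=\mu\{x:x\le a<Tx\}-\mu\{x:Tx\le a<x\}
\]
does not depend on $a$. Put $\xi(x):=\int_0^xh\,dm$.

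\begin{theorem}\label{thm-main}
Assume (H1)--(H5). There is $C>0$ such that the following holds for all
$n\ge1$ and $g\in BV$.
\begin{itemize}
\item[(a)] $\Var(P^ng)\le Cn^{-1/2}\|g\|_{BV}$.
\item[(b)] If $\mu(g)=0$ and $g$ is supported in an interval of length
  $L\ge1$, then $\|P^ng\|_1\le CLn^{-1/2}\|g\|_{BV}$.
\item[(c)] If $g$ is supported in $[x_0-1,x_0+1]$ and $R>0$, then
  \[
    \int_{\{|\xi-\xi(x_0)-vn|>R\sqrt n\}}|P^ng|\,d\mu
    \le CR^{-1/2}\|g\|_{BV}.
  \]
\end{itemize}
In particular, $T$ is exact. For no such $T$ can $n^{-1/2}$ be replaced
by $o(n^{-1/2})$ in (a) or in (b). Conversely, under (H1)--(H4),
statement (b) implies (H5).
\end{theorem}

\proof Sections \ref{pf-en}--\ref{pf-mem}.

\section{Examples}\label{sec-ex}

\subsection{Aperiodic maps}

As in \cite{l17}, a Markov map is \emph{Markov-indecomposable} if no
union of cells other than $\varnothing$ and $\R$ is invariant. A cell
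$I$ \emph{feeds} $I'$ if $T^kI\supset I'$ for some $k\ge1$. The map is
\emph{irreducible} if every cell feeds every cell.

\begin{proposition}\label{prop-crit}
Assume (H1)--(H3).
\begin{itemize}
\item[(a)] If $T$ has an invariant density bounded away from $0$ and
  $\infty$, then it has one that satisfies (H4).
\item[(b)] Let $T$ be Markov. Then (H5) holds if for every $L$ there is
  $N$ such that $m(T^NI_j\cap T^NI_k)>0$ whenever $|j-k|\le L$.
\item[(c)] If $T$ is Markov-indecomposable, satisfies (H4), and
  $TI_j\supset I_j$ for all $j$, then (H5) holds.
\end{itemize}
\end{proposition}

\proof Section \ref{pf-ex}.\medskip

For example, take any banded doubly stochastic matrix
$(q_{jk})_{j,k\in\Z}$ whose nonzero entries are bounded below and
include those with $|j-k|\le1$. Cut $[j,j+1]$ into cells of lengths
$q_{jk}$ and map them affinely onto the corresponding $[k,k+1]$. This
map preserves $m$, and $T[j,j+1]\supset[j-1,j+2]$. By (b), it satisfies
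(H1)--(H5).

For an example that is in general not Markov, take an arbitrary
sequence $\omega_j\in[1/5,4/5]$ and set
\[
  Tx:=j-2+5\,\bigl((x+\omega_j)\bmod1\bigr),\qquad x\in[j,j+1).
\]
The cells have endpoints $j$ and $j+1-\omega_j$, and $m$ is invariant.
If an interval contains no cell, its image contains an interval $5/2$
times as long. The image of a cell contains some $[k,k+1]$, and
$T[k,k+1]=[k-2,k+3]$. Hence (H5) holds.

\subsection{Quasi-lifts and their finite modifications}

A \emph{quasi-lift} is a Markov map $T_o$ with cells $I_j=[aj,a(j+1)]$
such that $T_o(x+a)=T_ox+a$ and $T_oI_0\supset I_0$. Its quotient
modulo $a$ is a full-branched expanding map. The quotient has an
ergodic invariant measure whose density has bounded variation and is
bounded away from zero \cite{bg}. The periodic extension $\mu_o$ of
this measure satisfies (H4). Since $T_oI_j$ contains $I_j$ and a
neighboring cell, on the same side for all $j$, Proposition
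\ref{prop-crit}(c) gives (H5).

A \emph{finite modification} of $T_o$ is a Markov map with the same
cells that equals $T_o$ outside a bounded set.

\begin{proposition}\label{prop-fm}
Let $T$ be a finite modification of a quasi-lift $T_o$. Suppose that
\begin{itemize}
\item[(i)] $T$ is irreducible, or
\item[(ii)] $TI_j\supset I_j$ for all $j$, and almost all orbits of
  both $T$ and $T_o$ tend to $+\infty$ (or almost all to $-\infty$).
\end{itemize}
Then $T$ satisfies (H1)--(H5), for a measure $\mu$ that has the same
global observables as $\mu_o$, with the same averages (see Section
\ref{sec-mix}).
\end{proposition}

\proof Section \ref{pf-ex}.\medskip

This covers the finite modifications considered in
\cite[Props.~3.2, 4.5]{l17}: the proof of the first of those
propositions shows that they satisfy (i) or (ii).

\section{Infinite mixing}\label{sec-mix}

\subsection{Definitions}

We follow \cite{l10,l17}. The letter $V$ denotes a bounded interval,
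and $\mu_V(F):=\mu(V)^{-1}\int_VF\,d\mu$. The space $\go$ of
\emph{global observables} consists of the $F\in L^\infty$ for which
$\mu_V(F)$ tends to a number $\avg(F)$ as $\mu(V)\to\infty$, uniformly
in $V$. The two mixing properties of interest are
\begin{align}
  \lim_{n\to\infty}\mu((F\circ T^n)g)&=\avg(F)\,\mu(g),\tag{GLM2}\\
  \lim_{M\to\infty}\ \sup_{n\ge M,\ \mu(V)\ge M}
  \bigl|\mu_V((F\circ T^n)G)-\avg(F)\,\avg(G)\bigr|&=0.\tag{GGM2}
\end{align}
The second implies the iterated version, called (GGM1), whenever the
averages $\avg((F\circ T^n)G)$ exist.

For $F\in\go$ define
\[
  \Delta_F(r):=\frac1r\,\sup_{\mu(V)\le r}
  \left|\int_V(F-\avg(F))\,d\mu\right| .
\]
By the definition of $\go$, $\Delta_F(r)\to0$ as $r\to\infty$. Let
$\go_c$ be the closed subspace of all $G\in\go$ such that
\[
  \lim_{t\to0}\ \sup_x\int_x^{x+1}|G(y+t)-G(y)|\,dy=0 .
\]
It contains the uniformly continuous global observables. When $\mu$ has
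period $a$, it also contains every bounded $G$ with
$G(x+a)=e^{i\beta}G(x)$, $\beta\in\R$, hence the whole class for which
(GGM2) is proved in \cite{l17}. Finally, set
$\|G\|_*:=\|G\|_\infty+\sup_x|dG|([x,x+1])$.

\subsection{Results}

\begin{theorem}\label{thm-mix}
Assume (H1)--(H5).
\begin{itemize}
\item[(a)] (GLM2) holds for all $F\in\go$ and $g\in L^1$. For $g\in BV$
  and $n\ge1$,
  \[
    \bigl|\mu((F\circ T^n)g)-\avg(F)\mu(g)\bigr|
    \le C\,\Delta_F(\sqrt n)\,\|g\|_{BV},
  \]
  where $C$ depends only on $T$ and $\mu$.
\item[(b)] (GGM2) holds for all $F\in\go$ and $G\in\go_c$. If
  $\|G\|_*<\infty$ and $\mu(V)\ge1$, then
  \begin{multline*}
    \bigl|\mu_V((F\circ T^n)G)-\avg(F)\avg(G)\bigr|\\
    \le C\,\Delta_F(\sqrt n)\,\|G\|_*+|\avg(F)|\,\Delta_G(\mu(V)).
  \end{multline*}
\item[(c)] The rate in (a) is sharp. For each $\gamma\in(0,1)$ there
  are $g\in BV$ and $F\in\go$ with $\avg(F)=0$,
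  $\Delta_F(r)=O(r^{-\gamma})$ and
  $\limsup_n n^{\gamma/2}\mu((F\circ T^n)g)>0$.
\item[(d)] The following holds if and only if $v=0$: whenever
  $F\in L^\infty$ and both $\mu_{[0,r]}(F)$ and $\mu_{[-r,0]}(F)$ tend
  to $b$ as $r\to\infty$, one has $\mu((F\circ T^n)g)\to b\,\mu(g)$ for
  all $g\in L^1$.
\end{itemize}
\end{theorem}

\proof Section \ref{pf-mix}.\medskip

In (b), one cannot replace $\go_c$ by $\go$, nor (H5) by exactness; see
Appendix \ref{app-ce}.

\begin{corollary}
Let $T$ be as in Proposition \ref{prop-fm}. Then
$\int F\circ T^n\,d\nu\to\avg_o(F)$ for every probability measure
$\nu\ll m$ and every global observable $F$ of $\mu_o$. In particular,
the systems of \cite[Prop.~4.5]{l17} satisfy (GLM2) for all global and
all integrable observables.
\end{corollary}

\proof Take $\mu$ from Proposition \ref{prop-fm} and use Theorem
\ref{thm-mix}(a) with $g=d\nu/d\mu$. The invariant measures in
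\cite[Prop.~4.5]{l17} are assumed to be equivalent to $m$ and to have
the same averages as $\mu_o$, so the last claim follows. \qed

\section{Proofs}\label{sec-proofs}

\subsection{The escape part}\label{pf-esc}

We use two results from \cite{l17}. Let $I(y)$ be the cell containing
$y$, and $x_n:=T^nx$. The first result \cite[Lem.~5.1]{l17} is that
$m(T^nA|I(x_n))\to1$ at every density point $x$ of a set $A$. The
second is the criterion of Miernowski and Nogueira \cite{mn}, as given
in \cite[Prop.~5.3]{l17}: an ergodic nonsingular map is exact if every
non-null $A$ satisfies $m(T^nA\cap T^{n+1}A)>0$ for some $n$.

We also need a covering fact. Suppose that $S$ is covered by countably
many subintervals of an interval $W$, and has relative measure at most
$\delta$ in each. Then
\begin{equation}\label{cover}
  m(S)\le2\delta\,m(W).
\end{equation}
Indeed, a finite family of intervals has a subfamily with the same
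union in which no point is covered three times.

\medskip
\proofof{Theorem \ref{thm-esc}} The decomposition of $\esc$ follows
from the bound on the jumps. We treat $\dis_{+\infty}$, assuming that
it is non-null. Discard the null set of orbits that hit some $a_j$, or
some null set of the form $I_j\cap\esc$.

For $y\in\esc$, let $U(y)$ be the set of points of $TI(y)$ within
distance $\rho$ of $I(y)$. This interval contains $y$ and $Ty$, and its
length $\ell(y)$ is at most $\ell_*:=\theta+2\rho$. By (H2), the ratio
of any two values of $|T'|$ on $I(y)\cap T^{-1}U(y)$ is at most
$e^{\eta\ell_*}$. The latter set contains $I(y)\cap\esc$. So the first
quoted result gives, for every measurable $A\subset\esc$,
\begin{equation}\label{dens}
  m(T^{n+1}A\,|\,U(x_n))\to1\qquad\text{for a.e. }x\in A.
\end{equation}

Let $Y\subset\dis_{+\infty}$ be non-null with $TY\subset Y$. For a
typical $x\in Y$ and any $\delta>0$, (\ref{dens}) gives
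$m(Y^c|U(x_n))\le\delta$ for all large $n$. These intervals cover a
right half-line. By (\ref{cover}),
$m([t,t+1]\setminus Y)\le2\delta(1+2\ell_*)$ for large $t$. Therefore
\begin{equation}\label{fill}
  m([t,t+1]\setminus Y)\to0\qquad(t\to+\infty).
\end{equation}
Two disjoint sets cannot both satisfy (\ref{fill}). This proves
ergodicity on $\dis_{+\infty}$, as well as the last claim of the
theorem.

Suppose that exactness fails. Then there is a non-null
$A\subset\dis_{+\infty}$ with $T^nA\cap T^{n+1}A$ null for all $n$. Fix
$\delta=1/20$. Using (\ref{dens}) twice, we find non-null sets
$A''\subset A'\subset A$ and $n_0$ such that, for $n\ge n_0$,
\begin{align*}
  m(T^{n+1}A\,|\,U(x_n))&\ge1-\delta\quad\text{for all }x\in A',\\
  m(T^{n+1}A'\,|\,U(x_n))&\ge1-\delta\quad\text{for all }x\in A''.
\end{align*}
Put $Y:=\bigcup_{n\ge n_0}T^nA''$. Given $y\in T^nA''$ with $n\ge n_0$,
let
\[
  S:=\{z\in U(y)\cap T^{n+1}A':\ell(z)\le2\ell(y)\}.
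\]
For $z\in S$, the set $T^{n+2}A$ fills a fraction at least $1-\delta$
of $U(z)$, and it meets $S$ in a null set. All these $U(z)$ lie in an
interval of length $5\ell(y)$. So $m(S)\le10\delta\ell(y)$ by
(\ref{cover}). Thus, for every $y\in Y$, all $z\in U(y)$ except a
fraction $11\delta$ satisfy $\ell(z)>2\ell(y)$.

By (\ref{fill}) and the Hardy--Littlewood maximal inequality, there is
$y_0\in Y$ with $m(Y^c|[y_0-r,y_0+r])\le\delta$ for all
$0<r\le2\ell_*$. Suppose that $y_0,\dots,y_i\in Y$ satisfy
$y_{k+1}\in U(y_k)$ and $\ell(y_{k+1})>2\ell(y_k)$ for $k<i$. Then
$U(y_i)$ lies within distance $2\ell(y_i)$ of $y_0$, so
$m(Y^c|U(y_i))\le4\delta$. Since $15\delta<1$, the sequence can be
extended by one more point. Hence $\ell(y_i)\to\infty$, which
contradicts $\ell\le\ell_*$. \qed

\subsection{Energy inequalities}\label{pf-en}

Assume (H1)--(H5). Constants $C,c>0$ depend only on $T$ and $\mu$, and
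may change from line to line. Appendix \ref{app-ly} provides $\Lambda$
and $\alpha\in(0,1)$ such that
\begin{equation}\label{ly}
  m(TA)\le\Lambda\,m(A),\qquad
  \Var(P^nf)\le C\alpha^n\Var f+C\|f\|_1 .
\end{equation}
Conjugate $T$ by a small positive multiple of $\xi$. This bi-Lipschitz
change of variable preserves (H5), (\ref{ly}) and the statements to be
proved, up to constants. We use no other property of $T$. So, through
Section \ref{pf-mem}, we assume that
\[
  \mu=m,\qquad|Tx-x|<1,\qquad\text{whence }|v|\le1 .
\]
Then $Pf(x)$ is a convex combination of values of $f$ in $(x-1,x+1)$,
and it makes sense for all locally integrable $f$. Functions will be
real, of locally bounded variation and right-continuous.

For an integer $r\ge1$ define
\[
  D_rf(x):=|df|\bigl((x-r,x+r)\bigr),\qquad Df:=D_1f,\qquad
  \Gamma f:=f-(Pf)\circ T .
\]
Thus $\int Df\,dm=2\Var f$, and almost everywhere
\begin{equation}\label{triv}
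  |f-Pf|\le Df,\qquad|\Gamma f|\le D_2f .
\end{equation}
For $0\le\eps\le1$, an \emph{$\eps$-weight} is a function $w>0$ such
that $\log w$ is $\eps$-Lipschitz. We write
\[
  \|f\|_w^2:=\int f^2w\,dm,\qquad[f]_w^2:=\|f\|_w^2+\|Df\|_w^2 .
\]
Both $\|f\circ T\|_w$ and $\|Pf\|_w$ are at most $e^\eps\|f\|_w$. From
$D_rf(x)\le\sum_{|i|<r}Df(x+i)$ we get
\begin{equation}\label{dr}
  \|D_rf\|_w\le2re^{\eps r}\|Df\|_w .
\end{equation}
The number $\eps_0>0$ below will be decreased finitely many times.

\begin{lemma}\label{lem-ly}
There are $\eps_0>0$ and $\beta\in(0,1)$ such that, for all
$\eps_0$-weights $w$ and all $n\ge0$,
\begin{align}
  \|DP^nf\|_w&\le C_n\|Df\|_w,\label{bdd}\\
  \|DP^nf\|_w&\le C\beta^n\|Df\|_w
   +C\sum_{k=0}^{n-1}\beta^{n-k}\|\Gamma P^kf\|_w .\label{dly}
\end{align}
\end{lemma}

\proof Let $K:=(x-r,x+r)$, let $f_K$ be the mean of $f$ on $K$, and set
$O_rf(x):=\int_K|f-f_K|\,dm$. If $r=n+1$, then
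$P^nf-f_K=P^n((f-f_K)1_K)$ on $(x-1,x+1)$. Also
$\Var((f-f_K)1_K)\le3D_rf(x)$. So (\ref{ly}) gives
\begin{equation}\label{loc}
  DP^nf\le C\alpha^nD_{n+1}f+C\,O_{n+1}f .
\end{equation}
Since $O_rf\le2rD_rf$, this and (\ref{dr}) prove (\ref{bdd}).

We now improve the bound on $O_rf$. Let $1/\delta\ge2r$ be an integer,
and take $N,c_\delta$ from (H5). Put $\psi:=|f-(P^Nf)\circ T^N|$. Cut
$K$ into open intervals of length $\delta$, and let $Z,Z'$ be two of
them. If $t>\Lambda^Nc_\delta^{-1}\int_K\psi\,dm$, the $T^N$-image of
$K\cap\{\psi>t\}$ has measure less than $c_\delta$. So there are
$y\in Z$ and $y'\in Z'$ with $T^Ny=T^Ny'$ and $\psi(y),\psi(y')\le t$.
It follows that $|f(y)-f(y')|\le2t$. Hence, for all $z\in Z$ and
$z'\in Z'$,
\[
  |f(z)-f(z')|\le|df|(Z)+|df|(Z')
  +2\Lambda^Nc_\delta^{-1}\int_K\psi\,dm .
\]
Integrating over $K\times K$ and dividing by $2r$, we obtain
\begin{equation}\label{poinc}
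  O_rf(x)\le2\delta\,D_rf(x)+C_{r,\delta}\int_{x-r}^{x+r}\psi\,dm .
\end{equation}
Moreover $\psi\le\sum_{k<N}|\Gamma P^kf|\circ T^k$, by telescoping.

Use (\ref{loc}) with $n=p$ large, require $\eps_0\le1/(p+1)$, and then
use (\ref{poinc}) with $r=p+1$ and $\delta$ small. By (\ref{dr}),
\[
  \|DP^pf\|_w\le\tfrac12\|Df\|_w+C\sum_{k<N}\|\Gamma P^kf\|_w .
\]
For $n\ge N$, write $n=ip+n'$ with $N\le n'<N+p$. Iterate the last
inequality $i$ times and apply (\ref{bdd}) to the remaining $n'$ steps.
This gives (\ref{dly}) with $\beta=2^{-1/p}$. For $n<N$, (\ref{dly})
follows from (\ref{bdd}). \qed

The \emph{flux} of $f$ through the point $a$ is
\[
  Jf(a):=\int f(x)\bigl(1_{(a,\infty)}(Tx)-1_{(a,\infty)}(x)\bigr)\,dx .
\]
The integrand vanishes for $|x-a|\ge1$, and $J1=v$. By duality,
$Jf(b)-Jf(a)=\int_a^b(f-Pf)\,dm$. Therefore
\begin{equation}\label{flux}
\begin{gathered}
  (Jf)'=f-Pf,\qquad|Jf-vf|\le2Df,\\
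  |J(f^2)-vf^2|\le2Df\,(2|f|+Df).
\end{gathered}
\end{equation}
Let $w$ be an $\eps$-weight and $[f]_w<\infty$. Expanding the square,
and then using Fubini's theorem,
\begin{align*}
  \int(w\circ T)(\Gamma f)^2&=\int(w\circ T)f^2-\int w(Pf)^2\\
  &=\int wf^2+\int w'J(f^2)-\int w(Pf)^2 .
\end{align*}
By (\ref{flux}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{en}
\begin{split}
  e^{-1}\|\Gamma f\|_w^2\le{}&\int(w+vw')f^2-\int w(Pf)^2\\
  &+4\|Df\|_w\|fw'/w\|_w+2\eps\|Df\|_w^2 .
\end{split}
\end{equation}
The next two lemmas combine (\ref{en}) with Lemma \ref{lem-ly}.

\begin{lemma}\label{lem-stat}
Let $w$ be an $\eps_0$-weight, $[f]_w<\infty$ and $u:=f-Pf$. Then
\[
  c\|Df\|_w^2\le2\int wfu+v\int w'f^2+C\|Du\|_w^2+C\|fw'/w\|_w^2 .
\]
\end{lemma}

\proof Fix $n$ so that $C\beta^n\le1/2$ in (\ref{dly}). For $k\le n$ we
have $f-P^kf=\sum_{i<k}P^iu$. By (\ref{triv})--(\ref{bdd}), both
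$\|D(f-P^kf)\|_w$ and $\|\Gamma(f-P^kf)\|_w$ are at most $C\|Du\|_w$.
So (\ref{dly}) yields
\[
  \|Df\|_w\le C\|\Gamma f\|_w+C\|Du\|_w .
\]
Square this, insert (\ref{en}), and use $f^2-(Pf)^2\le2fu$. For small
$\eps_0$, the terms containing $\|Df\|_w$ on the right are absorbed by
Young's inequality. \qed

Fix $x_0\in\R$ and $0\le\eps\le\eps_0$. We use the moving $\eps$-weights
\[
  w_k(x):=1+\eps^2(x-x_0-vk)^2 .
\]
No constant below depends on $x_0$ or $\eps$.

\begin{lemma}\label{lem-dyn}
Let $f\in BV$ have compact support and $f_k:=P^kf$. For $0\le l\le n$,
\[
  [f_n]_{w_n}^2+\sum_{k=l}^n\|Df_k\|_{w_k}^2
  \le C[f_l]_{w_l}^2+C\eps^2\sum_{k=l}^{n-1}\|f_k\|_2^2 .
\]
If $\eps^2n\le1$, the last term can be omitted.
\end{lemma}

\proof We may take $l=0$. Let $S$ be the sum on the left, and
$H:=\sum_{k<n}\|\Gamma f_k\|_{w_{k+1}}^2$. We have
$w_j\le e^{\eps|j-k|}w_k$, and we may assume $\beta e^{\eps_0}<1$.
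Apply (\ref{dly}) at each time $j\le n$ with the weight $w_j$. Young's
convolution inequality gives
\[
  S\le C\|Df\|_{w_0}^2+CH .
\]
Next apply (\ref{en}) to $f_k$ with $w=w_{k+1}$. Here
$(w')^2\le4\eps^2w$, and $w+vw'\le w(\cdot+v)=w_k$ by convexity.
Summing over $k<n$,
\[
  e^{-1}H+\|f_n\|_{w_n}^2\le\|f\|_{w_0}^2
  +8\eps S^{1/2}\Bigl(\sum_{k<n}\|f_k\|_2^2\Bigr)^{1/2}+2\eps S .
\]
For small $\eps_0$, the two inequalities give the estimate. The last
claim holds because $P$ is a contraction of $L^2$. \qed

\subsection{Decay of the variation}\label{pf-var}

\proofof{Theorem \ref{thm-main}(a),(c)} We also prove that, for
$g\in BV$,
\begin{equation}\label{time}
  \|P^n(g-Pg)\|_1\le C\|g\|_{BV}\times
  \begin{cases}n^{-1/2}&\text{if }v\ne0,\\ n^{-1}&\text{if }v=0.
  \end{cases}
\end{equation}
Since $\sum_j\|g1_{[j,j+1)}\|_{BV}\le C\|g\|_{BV}$, we may assume that
$g$ is supported in $[x_0-1,x_0+1]$ and $\|g\|_{BV}\le1$. Put
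$f_k:=P^kg$ and $u_k:=f_k-f_{k+1}=P^ku_0$.

\medskip\noindent\emph{Step 1: Nash's argument.} Set
$E_n:=\|f_n\|_2^2+\|Df_n\|_2^2$. By Lemma \ref{lem-dyn} with $\eps=0$,
$E_n\le CE_l$ for $l\le n$, and some $k\in[n,2n]$ satisfies
$\|Df_k\|_2^2\le CE_n/n$. A function $f$ differs from its moving
average of radius $r$ by at most $D_rf$, so
\[
  \|f\|_2\le(2r)^{-1/2}\|f\|_1+2r\|Df\|_2 .
\]
Hence $E_{2n}\le CE_k\le C/r+Cr^2E_n/n$ for all integers $r\ge1$. Take
$r=\lfloor\kappa\sqrt n\rfloor$, with $\kappa$ a small constant. For
large $n$ this gives $E_{2n}\le\frac12E_n+Cn^{-1/2}$. Induction along
the powers of $2$, together with $E_n\le CE_l$, yields
$E_n\le C(1+n)^{-1/2}$.

\medskip\noindent\emph{Step 2: localization.} Step 1 and Lemma
\ref{lem-dyn}, with $\eps=\eps_0$ and $l=0$, give
\[
  \int(x-x_0-vk)^2\bigl(f_k^2+(Df_k)^2\bigr)\,dx\le C\sqrt k
  \qquad(k\ge1).
\]
From now on fix $n\ge1$ and take $\eps:=\eps_0n^{-1/2}$. We then have
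\begin{equation}\label{fk}
  [f_k]_{w_k}\le Ck^{-1/4}\qquad(1\le k\le n).
\end{equation}
Up to time $n$, Lemma \ref{lem-dyn} holds without its last term, both
for $(f_k)$ and for $(u_k)$. The integral of $1/w_n$ over
$\{|x-x_0-vn|>R\sqrt n\}$ is at most $C\sqrt n/R$. So (c) follows from
(\ref{fk}) and the Cauchy--Schwarz inequality. In the same way, for
every $\phi$,
\begin{equation}\label{cs}
  \|\phi\|_1\le Cn^{1/4}\|\phi\|_{w_n}.
\end{equation}

\medskip\noindent\emph{Step 3: time differences.} By (\ref{triv}) and
(\ref{bdd}), $[u_k]_{w_k}\le C\|Df_k\|_{w_k}$. Apply Lemma
\ref{lem-dyn} first to $(u_k)$ and then to $(f_k)$:
\begin{equation}\label{u1}
  [u_n]_{w_n}^2\le\frac Cn\sum_{k=\lceil n/2\rceil}^n\|Df_k\|_{w_k}^2
  \le Cn^{-3/2}.
\end{equation}

If $v=0$ we can do better, in analogy with the analyticity of
semigroups generated by sectorial forms. In this case $u_k=(Jf_k)'$ and
$|Jf_k|\le2Df_k$. With $w=w_k$, integration by parts gives
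\[
  \|u_k\|_w^2\le2\eps\int w|u_k|\,Df_k\,dm+2\int w\,Df_k\,|du_k| .
\]
For $|x-y|<1$ we have $w(y)Df_k(y)\le e\,w(x)D_2f_k(x)$. Averaging in
$x$ shows that the last integral is at most
$C\int w\,D_2f_k\,Du_k\,dm$. Since also $\|Du_k\|_w\le C\|Df_k\|_w$,
\[
  [u_k]_{w_k}^2\le C\|Df_k\|_{w_k}
  \bigl(\|Du_k\|_{w_k}+\eps\|u_k\|_{w_k}\bigr).
\]
Sum over $l\le k\le2l$, where $2\le2l\le n$. The Cauchy--Schwarz
inequality, Lemma \ref{lem-dyn} and $\eps^2l\le1$ give
\[
  l\,[u_{2l}]_{w_{2l}}^2\le C[f_l]_{w_l}[u_l]_{w_l}.
\]
By (\ref{fk}), the numbers $b_l:=l^{5/4}[u_l]_{w_l}$ satisfy
$b_{2l}^2\le Cb_l$ and $b_1\le C$. So $b_l\le C$ whenever $l\le n$ is a
power of $2$. Lemma \ref{lem-dyn}, applied from the largest such $l$,
gives
\begin{equation}\label{u2}
  [u_n]_{w_n}\le Cn^{-5/4}\qquad\text{if }v=0 .
\end{equation}
Now (\ref{time}) follows from (\ref{cs})--(\ref{u2}).

\medskip\noindent\emph{Step 4: the variation at time $n$.} Use Lemma
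\ref{lem-stat} with $f=f_n$, $u=u_n$ and $w=w_n$. By (\ref{fk}) and
(\ref{u1}), its last two terms are at most $Cn^{-3/2}$. If $v=0$, so is
$2\int wfu$, by (\ref{fk}) and (\ref{u2}).

If $v\ne0$, set $\phi:=Jf/v$. This is a compactly supported Lipschitz
function with $u=v\phi'$ and $|f-\phi|\le C\,Df$. The function
$2w\phi u+vw'\phi^2=v(w\phi^2)'$ has zero integral. Therefore
\begin{align*}
  2\int wfu+v\int w'f^2&=2\int w(f-\phi)u+v\int w'(f^2-\phi^2)\\
  &\le C\|Df\|_w\bigl(\|u\|_w+\eps[f]_w\bigr)
  \le Cn^{-3/4}\|Df\|_w .
\end{align*}
In both cases $\|Df_n\|_{w_n}\le Cn^{-3/4}$. By (\ref{cs}),
$\Var f_n=\frac12\|Df_n\|_1\le Cn^{-1/2}$. \qed

\subsection{Loss of memory}\label{pf-mem}

\proofof{Theorem \ref{thm-main}(b)} Put $c_j:=\int_j^{j+1}g\,dm$ and
$s_j:=\sum_{i\le j}c_i$. Then
\[
  g=\sum_j(g-c_j)1_{[j,j+1)}
  +\sum_js_j\bigl(1_{[j,j+1)}-1_{[j+1,j+2)}\bigr).
\]
Here $|s_j|\le\|g\|_1$, and at most $L+1$ of the $s_j$ are nonzero. So
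it suffices to treat a zero-mean $g\ne0$ with $\|g\|_{BV}\le1$ that
vanishes a.e.\ outside $K:=(x_0-1,x_0+1)$. To ease the notation, take
$x_0=0$. We solve $f-Pf=g$, approximately or exactly, and then use
(\ref{time}).

For $s>0$ let $f=f^{(s)}:=\sum_{k\ge0}(1+s)^{-k-1}P^kg$. Then
\[
  f-Pf=g-sf,\qquad\int f\,dm=0 .
\]
The functions $P^kg$ are bounded in $BV$ and supported in $[-k-1,k+1]$.
So $f$ is bounded, and $[f]_w<\infty$ for quadratic weights. Since $g$
has zero mean, $|\int fg|\le Df(0)$. Also
$\|Df\|_\infty\le\|D_2f\|_2\le4\|Df\|_2$. Lemma \ref{lem-stat} with
$w=1$ gives
\[
  c\|Df\|_2^2\le C\|Df\|_2+C+Cs^2\|Df\|_2^2 .
\]
Hence $\|Df\|_\infty\le C$ for $s\le s_0$, a small constant.

The essential supremum of $f$ is positive and its essential infimum is
negative. Outside $K$ we have $f=Pf/(1+s)$. So both extrema coincide
with those over $K$, and
\[
  \|f\|_\infty\le Df(0)\le C\qquad(0<s\le s_0).
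\]

\emph{Case $v=0$.} Use Lemma \ref{lem-stat} with $w=1+\eps_0^2x^2$,
this time keeping the term $-2s\|f\|_w^2$. For $s_0$ small we get
\[
  s\|f\|_w^2\le C+C\|f\|_2^2\le C(1+\|f\|_1).
\]
Splitting the integral of $|f|$ at $|x|=s^{-1/2}$,
\[
  \|f\|_1\le Cs^{-1/2}+Cs^{1/4}\|f\|_w
  \le Cs^{-1/2}+Cs^{-1/4}(1+\|f\|_1)^{1/2}.
\]
Thus $\|f\|_1\le Cs^{-1/2}$. Summing (a) over the series gives
$\Var f\le Cs^{-1/2}$ as well. Choose $s=s_0/n$. By (\ref{time}),
\[
  \|P^ng\|_1\le\|P^n(f-Pf)\|_1+s\|f\|_1
  \le Cn^{-1}\|f\|_{BV}\le Cn^{-1/2}.
\]

\emph{Case $v\ne0$.} By Helly's theorem, $f^{(s)}$ converges a.e.\
along a sequence $s\to0$. The limit $f$ satisfies $f-Pf=g$ and
$|f|+Df\le C$. Since $(Jf)'=g$, the flux $Jf$ equals the same constant
on both sides of $K$. As $J1=v\ne0$, we can make this constant zero by
adding to $f$ a constant of size at most $C$. Then $|f|\le2Df/|v|$
outside $K$, by (\ref{flux}).

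For $R\ge1$, take $w(x):=\exp(\eps\min\{|x|,2R-|x|\})$. This weight is
integrable, so $[f]_w<\infty$. The last pointwise bound and Lemma
\ref{lem-stat} give
\[
  \|f\|_w^2\le C+C\|Df\|_w^2,\qquad
  \|Df\|_w^2\le C+C\eps\|f\|_w^2,
\]
with $C$ independent of $R$ and $\eps$. Fix $\eps>0$ small. Then
$[f]_w\le C$, and letting $R\to\infty$ we find
$\int e^{\eps|x|}(f^2+(Df)^2)\,dx\le C$. So $\|f\|_{BV}\le C$, and
(\ref{time}) gives $\|P^ng\|_1=\|P^n(f-Pf)\|_1\le Cn^{-1/2}$. \qed

\proofof{the remaining claims of Theorem \ref{thm-main}} By (b) and
density, $\|P^ng\|_1\to0$ for every zero-mean $g\in L^1$. If
$A=T^{-n}A_n$ for all $n$, then $\int_Ag=\int_{A_n}P^ng\to0$. So $1_A$
is constant and $T$ is exact. (This is one half of Lin's criterion
\cite{lin}.)

Let $g_j:=1_{[j,j+1)}$. By (c), there is $R\ge1$ such that $P^ng_j$ has
mass at least $3/4$ within distance $R\sqrt n$ of $j+vn$. Therefore
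$\Var(P^ng_0)\ge\|P^ng_0\|_\infty\ge cn^{-1/2}$. Also
$\|P^n(g_0-g_j)\|_1\ge1$ for $j=\lceil3R\sqrt n\rceil$, whence
$\|P^n(g_i-g_{i+1})\|_1\ge cn^{-1/2}$ for some $i$. So both rates are
optimal.

Finally, assume only (H1)--(H4) and (b), in the original coordinate.
Take $Z,Z'$ as in (H5), and set $g:=1_Z/\mu(Z)$, $g':=1_{Z'}/\mu(Z')$.
For some $N$ depending only on $\delta$, $\|P^N(g-g')\|_1\le1$. Then
$\min\{P^Ng,P^Ng'\}$ has integral at least $1/2$. It is bounded by
$C/\delta$ and vanishes outside $T^NZ\cap T^NZ'$. This proves (H5).
\qed

\subsection{Infinite mixing}\label{pf-mix}

We return to the original coordinate. For $F\in\go$, $f\in BV$ and
$r>0$,
\begin{equation}\label{parts}
  \left|\int(F-\avg(F))f\,d\mu\right|
  \le\Delta_F(r)\bigl(\|f\|_1+2r\Var f\bigr).
\end{equation}
To see this, cut $\R$ into open intervals $V$ with $\mu(V)=r$. On each
of them, the primitive of $(F-\avg(F))h$ that vanishes at the left
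endpoint is bounded by $r\Delta_F(r)$. Integrate by parts, use
$\sup_V|f|\le\mu_V(|f|)+|df|(V)$, and sum over $V$.

\medskip
\proofof{Theorem \ref{thm-mix}} (a) Apply (\ref{parts}) with $f=P^ng$
and $r=\sqrt n$, and use Theorem \ref{thm-main}(a). The limit extends
to all $g\in L^1$ by density.

(b) If $\mu(V)\ge1$, then $\|G1_V\|_{BV}\le C\|G\|_*\mu(V)$. So the
estimate follows from (a), applied to $g=G1_V/\mu(V)$. For a general
$G\in\go_c$, let $G_t:=t^{-1}\int_0^tG(\cdot+s)\,ds$. Then
$\|G_t\|_*<\infty$, and
\begin{multline*}
  \bigl|\mu_V((F\circ T^n)G)-\avg(F)\mu_V(G)\bigr|\\
  \le C\Delta_F(\sqrt n)\|G_t\|_*
  +C\|F\|_\infty\sup_x\int_x^{x+1}|G-G_t|\,dm .
\end{multline*}
The right side does not depend on $V$. Let $n\to\infty$ and then
$t\to0$. Since $\mu_V(G)\to\avg(G)$, we obtain (GGM2).

(c) Fix a probability density $g\in BV$ supported in $[-1,1]$. By
Theorem \ref{thm-main}(c), there is $R$ such that $P^ng$ has mass at
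least $1/2$ on $W_n:=\{|\xi-vn|\le R\sqrt n\}$, for all $n\ge1$. Let
$F:=\sum_{k\ge0}2^{-\gamma k}1_{W_{4^k}}$. For $r\ge1$ and
$\mu(V)\le r$,
\[
  \int_VF\,d\mu\le\sum_k2^{-\gamma k}\min\{r,2^{k+1}R\}
  \le C_\gamma r^{1-\gamma}.
\]
On the other hand, $\mu((F\circ T^n)g)\ge\frac12n^{-\gamma/2}$ for
$n=4^k$.

(d) Let $v=0$. We may assume that $b=0$ and that $g\in BV$ has compact
support. Fix $R$ and put $F_n:=F1_{\{|\xi|\le R\sqrt n\}}$, a global
observable with zero average. Since $\int_0^xF\,d\mu=o(|x|)$, we have
$\Delta_{F_n}(\sqrt n)\to0$. So $\mu(F_nP^ng)\to0$ by (a). By Theorem
\ref{thm-main}(c), $\limsup_n|\mu((F-F_n)P^ng)|=O(R^{-1/2})$. Now let
$R\to\infty$.

If $v\ne0$, we argue as in an example of \cite[Sect.~2.1]{dn}. Take $g$
and $W_n$ as in (c), and let $F$ be the indicator of
$\bigcup_kW_{4^k}$. Both one-sided averages of $F$ tend to $0$, but
$\mu((F\circ T^n)g)\ge1/2$ for $n=4^k$. \qed

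\subsection{The examples}\label{pf-ex}

Let $\pf$ be the transfer operator of $T$ relative to $m$.

\medskip
\proofof{Proposition \ref{prop-crit}} (a) Comparison with the given
density shows that $c\le\pf^n1\le C$ for all $n$. Apply (\ref{ly-leb})
of the Appendix to the restriction of a function $f$ to
$(x-p\rho-1,x+p\rho+1)$. This gives
\[
  \|D\pf^pf\|_\infty\le Cp\,\alpha^p\|Df\|_\infty+Cp\,\|f\|_\infty
  \qquad(p\ge1).
\]
Choosing $p$ with $Cp\alpha^p\le1/2$ and iterating, we get
$\sup_n\|D\pf^n1\|_\infty<\infty$. By Helly's theorem, the Ces\`aro
averages of $\pf^n1$ converge a.e.\ along a subsequence. The limit is
an invariant density satisfying (H4).

(b) Take $n$ with $2\theta\lambda^{-n}<\delta$. The non-degenerate sets
$I_{j_0}\cap\dots\cap T^{-n}I_{j_n}$ tile $\R$ by intervals of length
at most $\theta\lambda^{-n}$, and $T^n$ maps each of them onto a cell.
So $T^nZ$ and $T^nZ'$ contain cells whose distance is bounded in terms
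of $\delta$. After a further number of steps that depends only on
$\delta$, the two images share a cell. Its length is at least
$\theta_o$.

(c) The sets $E_n:=T^nI_j$ form an increasing sequence of intervals
made of cells. The sequence is strictly increasing: a bounded set with
$TE=E$ is invariant, because $\mu$ is preserved. So $m(E_n)>\rho$ for
$n\ge n_0:=\lceil\rho/\theta_o\rceil$.

By symmetry, suppose $v\ge0$. If $n\ge n_0$ and $E_n,E_{n+1}$ had the
same right endpoint $a$, then $\{x\le a<Tx\}$ would be null. As
$v\ge0$, so would $\{Tx\le a<x\}$. Then $(-\infty,a]$ would be
invariant, which is excluded. Hence $T^nI_j\cap T^nI_k\supset I_k$ for
$k\ge j$ and $n\ge n_0+k-j$, and (b) applies. \qed

\proofof{Proposition \ref{prop-fm}} (H1)--(H3) are clear.

\medskip\noindent\emph{The invariant measure.} Let $Q$ and $P_o$ be the
transfer operators of $T$ and $T_o$ relative to $\mu_o$. Let $B$ be a
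bounded interval, made of cells, that contains the modified region and
its images under both maps. Then $Qf=P_of$ outside $B$, and
$T^{-1}B=T_o^{-1}B$. So $\varphi:=Q1-1$ is bounded, is supported in
$B$, and has $\mu_o(\varphi)=0$. For $1/2\le s<1$ set
\[
  u_s:=(1-s)\sum_{n\ge0}s^nQ^n1=1+\sum_{k\ge0}s^{k+1}Q^k\varphi .
\]
The inverse branches of the iterates of $T$ have uniformly bounded
distortion on cells \cite[App.~A.2]{l17}. Hence
$\sup_Iu_s\le C\inf_Iu_s$ on every cell $I$, all extrema being
essential. As $u_s-1$ is integrable, $u_s$ is bounded. From
$u_s\ge s^kQ^ku_s$ we also get
\begin{equation}\label{harn}
  \inf_{I'}u_s\ge c_{I,I'}\sup_Iu_s\qquad\text{if $I$ feeds $I'$},
\end{equation}
with $c_{I,I'}>0$ independent of $s$. The function $u_s-1$ has zero
mean and equals $sP_o(u_s-1)$ outside $B$. Therefore
\[
  \inf_Bu_s=\inf_\R u_s\le1\le\sup_\R u_s=\sup_Bu_s .
\]
We claim that $c\le u_s\le C$, uniformly in $s$. In case (i) this
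follows at once from (\ref{harn}).

In case (ii), say that the orbits tend to $+\infty$. The intervals
$T^nI_j$ increase, so each cell feeds all the cells to its right. There
is $n_0$ such that at least half of each cell of $B$ stays outside $B$
from time $n_0$ on. By the Markov property and bounded distortion, the
number of visits to $B$ has an exponential tail. So
$\sum_k\mu_o(B\cap T^{-k}B)<\infty$. This bounds $\int_Bu_s\,d\mu_o$,
hence $\sup u_s$.

For the lower bound, let $S_n(x)$ be the index of the cell containing
$T_o^nx$, for $x\in I_0$. It is a Birkhoff sum over the quotient map,
with positive mean \cite[Prop.~3.1]{l17}. Apply Birkhoff's theorem to
the inverse of the natural extension. It gives an integer $d\ge1$ such
that, for each $n$, $\max_{k\le n}(S_k-S_n)<d$ on a set of measure at
least $\mu_o(I_0)/2$. Let $I$ be the cell $d$ places to the left of the
first cell of $B$. Translate each of these orbit segments so that it
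ends in $I$. It then avoids $B$, so it is also a $T$-orbit. Hence
\[
  \int_IQ^n1\,d\mu_o=\mu_o(T^{-n}I)\ge\mu_o(I_0)/2 .
\]
Thus $\sup_Iu_s\ge1/2$, and (\ref{harn}) gives $\inf_Bu_s\ge c$. The
claim is proved.

Since $u_s=1-s+sQu_s$, any weak-$*$ limit of $u_s$ as $s\to1$ is fixed
by $Q$. Proposition \ref{prop-crit}(a) now provides a measure $\mu$
satisfying (H4).

\medskip\noindent\emph{Overlap.} In case (ii), $T$ is
Markov-indecomposable and Proposition \ref{prop-crit}(c) applies. In
case (i), $T_oI_j\supset I_{j-1}\cup I_j\cup I_{j+1}$, for otherwise
$T$ would map a half-line into itself. Only finitely many cells are
modified. Every cell feeds, and is fed by, a cell $I$ with
$TI\supset I$. So there is $N$ with
$T^NI_j\supset I_{j-1}\cup I_j\cup I_{j+1}$ for all $j$, and
Proposition \ref{prop-crit}(b) applies.

\medskip\noindent\emph{Averages.} Let $f:=d\mu/d\mu_o$. Then $f$, $1/f$
and $Df$ are bounded, and $f-P_of$ is supported in $B$. Apply Lemma
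\ref{lem-stat} to $T_o$, in its normalized coordinate, with
$w=e^{-\eps|x|}$. The right side stays bounded as $\eps\to0$, so
$Df\in L^2$. Thus $\Var(f1_V)\le C\mu(V)^{1/2}$ when $\mu(V)\ge1$. Let
$F$ be a global observable for $\mu_o$. Inequality (\ref{parts}) for
$\mu_o$, applied to $f1_V$, gives
\[
  |\mu_V(F)-\avg_o(F)|\le\Delta^o_F(r)\bigl(1+Cr\mu(V)^{-1/2}\bigr),
\]
where $\Delta^o_F$ refers to $\mu_o$. Let $\mu(V)\to\infty$ and then
$r\to\infty$. We find that $\avg(F)$ exists and equals $\avg_o(F)$. The
converse follows in the same way, with $1/f$ in place of $f$. \qed

\appendix
\section{Appendix}

\subsection{Two counterexamples}\label{app-ce}

\paragraph{Counterexample 1:} (GGM2) fails on $\go\times\go$, even for
a quasi-lift. Let $Tx:=3x-2j-1$ on $[j,j+1)$, which preserves $m$, and
$F(x):=e^{2\pi ix}$. Let $G(x):=e^{-2\pi i3^nx}$ on
$V_n:=[n^2,(n+1)^2)$, $n\ge0$, and $G(x):=0$ for $x<0$. Both functions
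have zero integral on every cell, so they are global observables with
zero average. However, $(F\circ T^n)G=1$ on $V_n$.

\paragraph{Counterexample 2:} Exactness and (H1)--(H4) do not imply
(GGM2). Take the random walk map of Section \ref{sec-ex} with
$q_{j,j\pm1}=1/2$, except that $q_{00}=q_{01}=q_{10}=q_{11}=1/4$. The
walk is symmetric, irreducible, aperiodic and recurrent. So $T$
preserves $m$, and it is exact by \cite[Cor.~2.4]{l17}. The function
$F(x):=(-1)^{\lfloor x\rfloor}$ lies in $\go_c$ and has zero average.
However, $(F\circ T^n)F=(-1)^n$ for $|x|>n+2$.

\subsection{The Lasota--Yorke inequality}\label{app-ly}

We check that the classical argument \cite{ly} gives (\ref{ly}). Assume
(H1)--(H3). The function $\log|\tau_j'|\circ\tau_j^{-1}$ is
$\eta$-Lipschitz on an interval of length at most $\theta+2\rho$. The
mean of $|\tau_j'|$ is at most $(\theta+2\rho)/\theta_o$. So
$|T'|\le\Lambda$ for some $\Lambda$, which gives the first part of
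(\ref{ly}).

Choose $q$ with $\lambda^q>2$, taking $q=1$ if $T$ is not Markov. Each
non-degenerate set $Z=I_{j_0}\cap\dots\cap T^{-q+1}I_{j_{q-1}}$ is an
interval that $T^{q-1}$ maps onto a cell. So
$m(Z)\ge\theta_o\Lambda^{-q}$. On the interior $Z^\circ$, the function
$\zeta:=1/|(T^q)'|$ is at most $\lambda^{-q}$ and is Lipschitz,
uniformly in $Z$. Hence
\begin{align*}
  \Var(\pf^qf)\le\sum_Z\Var(f\zeta1_Z)
  &\le\sum_Z\Bigl(2|d(f\zeta)|(Z^\circ)
   +\frac2{m(Z)}\int_Z|f\zeta|\,dm\Bigr)\\
  &\le2\lambda^{-q}\Var f+C\int|f|\,dm .
\end{align*}
The same computation with $q=1$ shows that $\pf$ is bounded on $BV$.
By iteration, for some $\alpha\in(0,1)$,
\begin{equation}\label{ly-leb}
  \Var(\pf^nf)\le C\alpha^n\Var f+C\int|f|\,dm .
\end{equation}
Under (H4), multiplication by $h$ or $1/h$ is bounded on $BV$, because
$\sum_j\sup_{[j,j+1]}|f|\le C\|f\|_{BV}$. Since $P^nf=h^{-1}\pf^n(hf)$,
the second part of (\ref{ly}) follows.

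\end{document}
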